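\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\kov}{\varkappa}
\newcommand{\LR}{{L/R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{1in}
{\LARGE\bf The K\"ahler potential of M-theory}\\[2ex]
{\LARGE\bf on twisted connected sums}\\[2ex]
{\LARGE\bf to all orders in the inverse Kovalevton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6in
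\begin{center}{\bf Abstract}\end{center}

We determine the semi-classical K\"ahler potential of M-theory on a twisted connected sum $G_2$-manifold $Y$ as a function of all $b_3(Y)$ chiral multiplets. The formula applies to every matching of building blocks and sums all powers of the inverse Kovalevton. We prove that the remainder and all its derivatives are exponentially small in the length of the neck. The only input consists of the intersection numbers of the two building blocks and of two holomorphic prepotentials formed from their regularized periods. The two-field potential of Guio, Jockers, Klemm and Yeh is the leading term on a slice of the moduli space. The first correction contains the kinetic terms of rigid $\mathcal{N}=2$ vector multiplets and hypermultiplets, from which we compute the leading growth of the moduli space curvature in the Kovalev limit. For an explicit compact manifold with holonomy $G_2$ we show that the sectional curvature of the moduli space is unbounded both above and below, and that its scalar curvature tends to $+\infty$.

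\vfill
\end{titlepage}

\pagenumbering{roman}
\tableofcontents

\section*{Glossary}
{\small
\begin{tabular}{|c|p{0.63\textwidth}|c|}
\hline
Symbol & Description & Section\\
\hline
$\cM$, $\cM_\CC$ & moduli space of $G_2$-structures and its complexification & \ref{sec:M}\\
$(Z,S)$, $X$ & building block and Calabi--Yau threefold $X=Z\setminus S$ & \ref{sec:acyl}\\
$L$, $N$, $T$, $k$ & $H^2(S)$, image of $H^2(X)$ in $L$, $N^\perp$, kernel of $H^2(X)\to L$ & \ref{sec:acyl}\\
$v$ & volume of the asymptotic K3 surface & \ref{sec:acyl}\\
$q^i,p_i,\Pi,\Pi_D$ & compact periods, residue and regularized dual periods & \ref{sec:periods}\\
$\cJ$, $\cV$ & regularized K\"ahler class and regularized volume & \ref{sec:periods}\\
$\cF$, $\cH$ & prepotential and Hesse potential of a building block & \ref{sec:periods}\\
$\gamma_\LR$, $\ell$ & lengths of the two circles and of the neck & \ref{sec:tcs}\\
$\Lambda_L,\Lambda_R,\Lambda_0$ & $N_L\cap T_R$, $N_R\cap T_L$, $T_L\cap T_R$ & \ref{sec:tcs}\\
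$j_\LR,x_\LR,b$ & linear coordinates on $H^3(Y)$, with $a_\LR=j_\LR|_S$ & \ref{sec:coord}\\
$\sigma$, $\tau$ & the two non-polynomial factors of $e^{-K}$ & \ref{sec:K}\\
\hline
\end{tabular}}
\newpage
\pagenumbering{arabic}

\section{Introduction}

The kinetic terms of the moduli of M-theory on a compact $G_2$-manifold $Y$ derive from the K\"ahler potential $K=-3\log V_Y$, where the volume $V_Y$ is regarded as a function of the cohomology class of the $G_2$-structure \cite{BW}. For Calabi--Yau compactifications the analogous functions are given by intersection numbers and periods, so that the Ricci-flat metric is never needed. For holonomy $G_2$ there is no such general formula. The derivatives of $K$ can be written in terms of harmonic forms \cite{GY,LanPer}, the moduli spaces of quotients of $T^7$ and $T^3\times K3$ are locally symmetric \cite{LanPer}, and for resolved toroidal orbifolds $K$ has been expanded in the blow-up modes \cite{LM}.

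Most known compact $G_2$-manifolds are twisted connected sums \cite{Kov,CHNP1,CHNP2}. They are assembled from two algebraic threefolds $Z_\LR$, the building blocks, which are joined by a neck of large length $\ell$. Guio, Jockers, Klemm and Yeh \cite{GJKY} singled out two chiral multiplets of these compactifications, the volume modulus $\nu$ and the Kovalevton $\kov$. In the Kovalev limit $\ell\to\infty$ they obtained
\begin{equation}\label{eq:GJKY}
 K=-\log\left[(\nu+\bar\nu)^4(\kov+\bar\kov)^3\right]
\end{equation}
with the other $b_3(Y)-2$ moduli held fixed. They anticipated that the dependence on these moduli is encoded in regularized periods and K\"ahler volumes of the building blocks, and left its determination open.

Much else is known about this limit. Nordstr\"om showed that the gluing construction covers an open subset of the moduli space and that the class of the $G_2$-structure is affine in $\ell$ \cite{Nor}. Conlon, Mazzeo and Rochon used a renormalized volume to study the Weil--Petersson metric of a single summand whose complex structure at infinity is fixed \cite{CMR}. Langlais analyzed the low-lying spectrum of the Laplacian and proved $C^k$-estimates for the glued metric \cite{LanSpec,LanThesis}. Dual descriptions and infinite distance limits are discussed in refs.~\cite{BSN,Xu}. To our knowledge, however, the K\"ahler potential has not been determined as a function of all chiral fields.

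In this work we determine it. A class in $H^3(Y)$ is described by classes $j_\LR\in H^2(Z_\LR)$ and $x_\LR\in H^3(Z_\LR)$, together with a vector $b$ in a Lorentzian subspace $\Lambda_0$ of the cohomology of the K3 fiber $S$. With $a_\LR=j_\LR|_S$ we prove that
\begin{equation}\label{eq:intro}
 K=-\log\left[\tfrac18\,a_L^2\,a_R^2\,\sigma\,\tau^2\right]+O(e^{-\delta\ell})
\end{equation}
for some $\delta>0$, where
\begin{equation}
\begin{aligned}
 \sigma&=\frac{j_L^3}{3a_L^2}+\frac{j_R^3}{3a_R^2}\ ,\\
 \tau&=\min_{n\in\Lambda_0,\ n^2=1}\left[\,b\cdot n+\frac{\cH_L(x_L,a_R+i|a_R|n)}{|a_R|}+\frac{\cH_R(x_R,a_L-i|a_L|n)}{|a_L|}\right].
\end{aligned}
\end{equation}
The minimum is taken near $n=b/|b|$, and $\cH_\LR$ are Legendre transforms of prepotentials built from the periods of $Z_\LR\setminus S$. The error estimate holds for all derivatives, so that eq.~\eqref{eq:intro} also controls the metric and the curvature. Expanding it gives eq.~\eqref{eq:GJKY}, followed by a convergent series in inverse powers of the Kovalevton. These power corrections cannot be neglected, because the moduli localized on the building blocks have no other kinetic term.

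As an application we study the curvature of the moduli space. Wilson conjectured universal bounds for the sectional curvature of Calabi--Yau K\"ahler cones \cite{Wilson}. As reported in ref.~\cite{LanPer}, this conjecture motivates work of Karigiannis and Loftin on the curvature of $G_2$-moduli spaces. We show that for $G_2$-moduli spaces there is neither an upper nor a lower bound, even for a fixed manifold. The divergence comes from rigid $\mathcal{N}=2$ sectors that decouple from gravity. This is an $\mathcal{N}=1$ instance of a mechanism known for Calabi--Yau vector multiplets \cite{TW,MMP}.

The outline is as follows. Section~\ref{sec:M} fixes our conventions for the effective theory. In Section~\ref{sec:Kov} we construct the regularized periods and the prepotential of a building block, and we describe the gluing in families. In Section~\ref{sec:MTCS} we derive eq.~\eqref{eq:intro} and expand it about the Kovalev limit. Section~\ref{sec:N2} treats the $\mathcal{N}=2$ sectors, the curvature and examples. We conclude in Section~\ref{sec:concl}. The analytic estimates are proved in Appendix~\ref{app}.

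\section{M-theory on $G_2$-manifolds}\label{sec:M}

Let $Y$ be a compact manifold with holonomy $G_2$, and let $\cM$ be its moduli space of torsion-free $G_2$-structures $\varphi$. Cohomology has real coefficients unless we say otherwise. The map $\varphi\mapsto[\varphi]$ is a local diffeomorphism from $\cM$ to $H^3(Y)$ \cite[Theorem 10.4.4]{Joyce}, so linear coordinates $w^A$ on $H^3(Y)$ are local coordinates on $\cM$. The periods of the M-theory three-form complete them to chiral fields $\phi^A$ with $\im\phi^A=w^A$, which parametrize the semi-classical moduli space $\cM_\CC$. The Kaluza--Klein reduction gives \cite{BW,GY}
\begin{equation}\label{eq:KG}
 K=-3\log V_Y\ ,\qquad G_{AB}=\frac{\partial^2K}{\partial w^A\partial w^B}=\frac1{V_Y}\int_Y\varphi_A\wedge*\varphi_B\ ,
\end{equation}
where the $\varphi_A$ are the harmonic representatives of the basis of $H^3(Y)$. We give $\cM$ the metric $G_{AB}\,\dd w^A\dd w^B$ and $\cM_\CC$ the metric $G_{AB}\,\dd\phi^A\dd\bar\phi^B$, which is a constant multiple of the sigma model metric. The vector multiplets correspond to $H^2(Y)$, and their kinetic matrix is proportional to $-\int_YD\wedge D'\wedge\varphi$ for $D,D'\in H^2(Y)$.

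The curvature of a Hessian metric is determined by the tensor $C_{ABC}=\partial_A\partial_B\partial_CK$, see for instance ref.~\cite{Totaro}. For orthonormal vectors $e,e'$ the sectional curvature of $\cM$ is
\begin{equation}\label{eq:sec}
 \sec(e,e')=\tfrac14\left(|C(e,e',\cdot)|^2-\langle C(e,e,\cdot),C(e',e',\cdot)\rangle\right).
\end{equation}
The scalar curvatures of $\cM$ and $\cM_\CC$ are, respectively,
\begin{equation}\label{eq:scal}
\begin{aligned}
 \cR&=\tfrac14\left(|C|^2-|\tr C|^2\right),\\
 \cR_\CC&=-G^{AB}\partial_A\partial_B\log\det G=|C|^2-G^{AB}G^{CD}\partial_A\partial_B\partial_C\partial_DK\ .
\end{aligned}
\end{equation}
Here $(\tr C)_A=G^{BC}C_{ABC}$, and norms are full index contractions without combinatorial factors.

\section{Kovalev's construction and its periods}\label{sec:Kov}

In this section we first compute the regularized volume of one summand in two ways, from its K\"ahler form and from its holomorphic three-form. We then glue two summands, keeping all their moduli.

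\subsection{Asymptotically cylindrical Calabi--Yau threefolds}\label{sec:acyl}

Let $(Z,S)$ be a building block in the sense of refs.~\cite{CHNP1,CHNP2}. In particular, $Z$ is a smooth projective threefold fibered over $\PP^1$, and $S$ is a smooth K3 fiber in the anti-canonical class. Both $Z$ and $X=Z\setminus S$ are simply connected, and $h^{p,0}(Z)=0$ for $p>0$. We set $L=H^2(S)$ and denote by $k$ and $N$ the kernel and the image of the restriction $H^2(X)\to L$. By the Hodge index theorem $L=N\oplus T$ with $T=N^\perp$. The Gysin sequence and the sequence of the pair $(Z,S)$ give
\begin{equation}\label{eq:seq}
\begin{gathered}
 H^2(X)=H^2(Z)/\RR[S]\ ,\qquad 0\to H^3(Z)\to H^3(X)\to T\to0\ ,\\
 H^2_c(X)=\ker\left(H^2(Z)\to L\right),\qquad 0\to L/N\to H^3_c(X)\to H^3(Z)\to0\ .
\end{gathered}
\end{equation}

Let $z=e^{-2\pi(r+i\vartheta)}$ be a coordinate on $\PP^1$ that vanishes at $S$. All angles have period one. We scale $z$ so that the fibration is smoothly trivial over $r>-2$, and we fix a trivialization there. Let $\Omega$ be a holomorphic three-form on $X$ with a simple pole along $S$, and let $J\in H^2(X)$ be the restriction of a K\"ahler class of $Z$. By ref.~\cite[Theorem D]{HHN} there is a K\"ahler form $\omega\in J$ with
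\begin{equation}\label{eq:MA}
 \tfrac16\,\omega^3=\tfrac i8\,\Omega\wedge\bar\Omega\ ,
\end{equation}
such that $\omega$ and $\Omega$ converge exponentially, with all derivatives, to
\begin{equation}\label{eq:cyl}
 \omega^\infty=\gamma^{*2}\,\dd r\wedge\dd\vartheta+\omega^I\ ,\qquad
 \Omega^\infty=\gamma^*(\dd\vartheta-i\,\dd r)\wedge(\omega^J+i\omega^K)\ .
\end{equation}
Here $(\omega^I,\omega^J,\omega^K)$ is a hyper-K\"ahler triple on $S$ of volume $v=\frac12[\omega^I]^2$, and $\gamma^*$ is the length of the asymptotic circle. The residue
\begin{equation}
 \Pi=\gamma^*[\omega^J+i\omega^K]\in T_\CC\ ,\qquad \Pi^2=0\ ,\qquad \Pi\cdot\bar\Pi=4\gamma^{*2}v\ ,
\end{equation}
depends only on $\Omega$.

The deformations of the pair $(Z,S)$ are unobstructed \cite{Iacono,CMR}. Hence the triples $(Z,S,\Omega)$ near a given one form a complex manifold $\mathcal{L}$.\footnote{The fibration persists under deformation, because the normal bundle of $S$ stays trivial and $H^1(Z,\mathcal{O})=0$. We trivialize the family over $\mathcal{L}$ smoothly, in such a way that $z$ and the product structure near $S$ are fixed.} Contraction with $\Omega$ identifies $T_Z(-\log S)$ with $\Omega^2_Z(\log S)$. The derivative of the holomorphic map $[\Omega]:\mathcal{L}\to H^3(X,\CC)$ is therefore an isomorphism onto the step $F^2H^3(X,\CC)$ of the Hodge filtration. Since the Gysin sequence is strict for this filtration, we have
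\begin{equation}\label{eq:tangent}
 0\to H^{2,1}(Z)\to F^2H^3(X,\CC)\to\{c\in T_\CC\,|\,c\cdot\Pi=0\}\to0\ .
\end{equation}
Thus $\Pi$ is a submersion from $\mathcal{L}$ to the cone $\Pi^2=0$ in $T_\CC$, and its fibers have tangent space $H^{2,1}(Z)$.

\subsection{Regularized periods and the prepotential}\label{sec:periods}

We first choose closed reference forms that do not depend on the moduli. Let $\chi(r)$ be a smooth function that vanishes for $r\le0$ and equals one for $r\ge1$. We pick the following forms, each linear in its argument:
\begin{itemize}
\item For $c\in L$, a representative $\hat c$ on $S$.
\item For $j\in H^2(Z)$, a representative $\hat\jmath$ that equals $\widehat{j|_S}$ for $r\ge0$. For $j=[S]$ we take $\dd\chi(r+1)\wedge\dd\vartheta$.
\item Representatives $\alpha_i,\beta^i$ of a symplectic basis of $H^3(Z)$, with $\int\alpha_i\wedge\beta^j=\delta_i^j$, that vanish for $r\ge-1$. They define a representative $\hat x$ of each $x\in H^3(Z)$.
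\item For $c\in T$, a closed three-form $\mu(c)$ on $X$ that equals $\dd\vartheta\wedge\hat c$ for $r\ge0$ and obeys
\begin{equation}\label{eq:munorm}
 \int_X\mu(c)\wedge\alpha_i=\int_X\mu(c)\wedge\beta^i=\int_X\mu(c)\wedge\mu(c')=0\ .
\end{equation}
\end{itemize}
To construct $\mu(c)$, start with a closed form that equals $\dd\vartheta\wedge\hat c$ for $r\ge-1$. It exists by eq.~\eqref{eq:seq}. Adding multiples of $\alpha_i$ and $\beta^i$ achieves the first two conditions. The last integral is then $Mc\cdot c'$ for a skew endomorphism $M$ of $T$, and adding $-\frac12\,\dd\chi(r+1)\wedge\widehat{Mc}$ removes it.

For $a=I,J,K$ write $\omega^a=\widehat{[\omega^a]}+\dd\zeta^a$, with $\zeta^a$ co-exact for a fixed metric on $S$. Then the Calabi--Yau forms have the expansions
\begin{equation}\label{eq:expand}
\begin{aligned}
 \omega&=\hat\cJ+\gamma^{*2}\,\dd(\chi r)\wedge\dd\vartheta+\dd\zeta\ ,\\
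 \Omega&=q^i\alpha_i-p_i\beta^i+\mu(\Pi)+\dd\chi\wedge\hat\Pi_D-i\,\dd(\chi r)\wedge\hat\Pi+\dd\Xi\ .
\end{aligned}
\end{equation}
Here $\cJ\in H^2(Z)$ is a lift of $J$, we have $\Pi_D\in T_\CC$, and $\zeta$ and $\Xi$ converge exponentially to
\begin{equation}\label{eq:prim}
 \zeta^\infty=\zeta^I\ ,\qquad \Xi^\infty=-\gamma^*(\dd\vartheta-i\,\dd r)\wedge(\zeta^J+i\zeta^K)\ .
\end{equation}
Indeed, the closed form $\Upsilon=\Omega-\mu(\Pi)+i\,\dd(\chi r)\wedge\hat\Pi-\dd(\chi\,\Xi^\infty)$ decays exponentially. Adding $\dd\big(\chi\int_r^\infty\partial_r\lrcorner\Upsilon\,\dd r\big)$ makes it compactly supported. By eq.~\eqref{eq:seq}, $H^3_c(X)$ is spanned by $\alpha_i$, $\beta^i$ and the forms $\dd\chi\wedge\hat c$ with $c\in T$. This gives the second line of eq.~\eqref{eq:expand}, and the first line follows in the same way from the description of $H^2_c(X)$.

The exact terms in eq.~\eqref{eq:expand} drop out of all integrals that we need. On a slice $r=r_0$, the limits of $\zeta$ and of the terms of $\omega$ contain no $\dd\vartheta$, whereas the limits of $\Xi$ and of the terms of $\Omega$ all contain $\dd\vartheta$. The boundary terms of Stokes' theorem need exactly one factor $\dd\vartheta$, so they vanish exponentially as $r_0\to\infty$. In particular,
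\begin{equation}\label{eq:periods}
 q^i=\int_X\Omega\wedge\beta^i\ ,\quad p_i=\int_X\Omega\wedge\alpha_i\ ,\quad
 \Pi_D\cdot c=\lim_{r_0\to\infty}\Big[\int_{r\le r_0}\Omega\wedge\mu(c)+ir_0\,\Pi\cdot c\Big]\ .
\end{equation}
These are the periods of $\Omega$ over compact cycles and its regularized periods over non-compact cycles. They do not involve the Ricci-flat metric.

We define the regularized volume $\cV$ by
\begin{equation}\label{eq:regvol}
 \operatorname{Vol}\{r\le r_0\}=\gamma^{*2}v\,r_0+\cV+O(e^{-\delta r_0})\ .
\end{equation}
Here and below $\delta$ is a positive constant, which we decrease when necessary. We integrate the two sides of eq.~\eqref{eq:MA}, using eq.~\eqref{eq:expand} and $\int\dd\chi\wedge\hat c\wedge\mu(c')=c\cdot c'$. This gives
\begin{equation}\label{eq:twovol}
 \cV=\tfrac16\,\cJ^3=-\tfrac14\im\left(p_i\,\bar q^i+\Pi_D\cdot\bar\Pi\right),
\end{equation}
where $\cJ^3$ is the triple intersection number on $Z$.

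Next, let $\dot\Omega$ be the derivative of $\Omega$ along $\mathcal{L}$. It has type $(3,0)+(2,1)$, so $\Omega\wedge\dot\Omega=0$. When we integrate this identity over $r\le r_0$, the terms proportional to $r_0$ cancel, and we are left with
\begin{equation}
 p_i\dot q^i-q^i\dot p_i+\Pi_D\cdot\dot\Pi-\Pi\cdot\dot\Pi_D=0\ .
\end{equation}
Consequently the periods derive from a prepotential,
\begin{equation}\label{eq:F}
 \cF=\tfrac12\left(p_iq^i+\Pi_D\cdot\Pi\right),\qquad \dd\cF=p_i\,\dd q^i+\Pi_D\cdot\dd\Pi\ .
\end{equation}
Since $q^i$ and $\Pi$ are holomorphic on $\mathcal{L}$, so is $\cF$. It is homogeneous of degree two in $\Omega$.\footnote{Rescaling $z$ shifts $\Pi_D$ by a multiple of $\Pi$, which does not change $\cF$ because $\Pi^2=0$. At fixed $\Pi$, the special geometry defined by $\cF$ is of the kind familiar from the integrable systems of refs.~\cite{DM,IM,Mark}. For the gluing we also need its dependence on $\Pi$.}

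The compact part of $\re\Omega$ is the class
\begin{equation}
 x=\re q^i\,[\alpha_i]-\re p_i\,[\beta^i]\in H^3(Z)\ .
\end{equation}
Taking the real part is an isomorphism from $H^{2,1}(Z)$ to $H^3(Z)$. By eq.~\eqref{eq:tangent}, the pair $(x,\Pi)$ is therefore a system of real-analytic coordinates on $\mathcal{L}$. In these coordinates we introduce the Hesse potential
\begin{equation}\label{eq:H}
 \cH(x,\Pi)=\re p_i\,\im q^i-\im\cF\ ,
\end{equation}
which is the Legendre transform of $\im\cF$ in the variables $\im q^i$. It is the analog for $X$ of Hitchin's volume functional of three-forms in six dimensions \cite{Hitchin}. From eqs.~\eqref{eq:twovol} and \eqref{eq:F} we arrive at the two identities on which the derivation of $K$ rests:
\begin{align}
 \dd\cH&=\im q^i\,\dd\re p_i-\im p_i\,\dd\re q^i-\im(\Pi_D\cdot\dd\Pi)\ ,\label{eq:dH}\\
 2\cV&=\cH+\re\Pi_D\cdot\im\Pi\ .\label{eq:VH}
\end{align}

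\subsection{Families of twisted connected sums}\label{sec:tcs}

Consider two building blocks with a matching. This is an identification $S_L=S_R=S$ for which
\begin{equation}\label{eq:match}
 (\omega^I_L,\omega^J_L,\omega^K_L)=(\omega^J_R,\omega^I_R,-\omega^K_R)=:(\omega_1,\omega_2,\omega_3)\ .
\end{equation}
We do not assume that the gluing is orthogonal. The classes of $\omega_1,\omega_2,\omega_3$ lie in the mutually orthogonal spaces
\begin{equation}
 \Lambda_L=N_L\cap T_R\ ,\qquad \Lambda_R=N_R\cap T_L\ ,\qquad \Lambda_0=T_L\cap T_R\ ,
\end{equation}
respectively. Since $L$ has signature $(3,19)$, each of these spaces is non-degenerate with exactly one positive direction. For positive vectors we write $|c|=\sqrt{c^2}$. We use the same representatives $\hat c$ and the same reference metric on $S$ for both blocks.

On $Y_\LR=X_\LR\times S^1$ we have the torsion-free $G_2$-structures
\begin{equation}
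 \varphi_\LR=\gamma_\LR\,\dd\theta_\LR\wedge\omega_\LR+\re\Omega_\LR\ .
\end{equation}
The gluing requires $\gamma_L^*=\gamma_R$ and $\gamma_R^*=\gamma_L$. The ratio $\gamma_L/\gamma_R$ is often set to one, but it is a modulus and we keep it. The manifold $Y$ results from the identifications
\begin{equation}
 \vartheta_L=\theta_R\ ,\qquad\vartheta_R=\theta_L\ ,\qquad t:=\gamma_Rr_L=\ell-\gamma_Lr_R\ ,
\end{equation}
under which both $G_2$-structures approach
\begin{equation}
 \varphi^\infty=\gamma_L\gamma_R\,\dd\theta_L\wedge\dd t\wedge\dd\theta_R+\gamma_L\,\dd\theta_L\wedge\omega_1+\gamma_R\,\dd\theta_R\wedge\omega_2+\dd t\wedge\omega_3\ .
\end{equation}

Apart from $\ell$, the gluing data are
\begin{equation}\label{eq:u}
 u=\left(\gamma_L,\gamma_R,J_L,J_R,[\omega_3],x_L,x_R\right),
\end{equation}
subject to the condition that $[\omega_1]=J_L|_S\in\Lambda_L$, $[\omega_2]=J_R|_S\in\Lambda_R$ and $[\omega_3]\in\Lambda_0$ have a common square $2v$. Every such $u$ in a small neighborhood $U$ of a given matching is realized. To see this, note that $x_\LR$ and
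\begin{equation}\label{eq:PiLR}
 \Pi_L=\gamma_R[\omega_2+i\omega_3]\ ,\qquad\Pi_R=\gamma_L[\omega_1-i\omega_3]
\end{equation}
determine points of $\mathcal{L}_\LR$, and that the K\"ahler condition on $J_\LR$ is open because $h^{2,0}(Z_\LR)=0$. The resulting Calabi--Yau structures depend smoothly on $u$, see Appendix~\ref{app:CY}. The two triples in eq.~\eqref{eq:match} have the same classes. By the local Torelli theorem for hyper-K\"ahler K3 surfaces, they differ by a smooth family of diffeomorphisms close to the identity. We absorb these into the trivialization of the right block. This changes $\Omega_R$ by an exact form whose primitive has a limit of the type \eqref{eq:prim}, so the periods \eqref{eq:periods} are unchanged.

According to eq.~\eqref{eq:expand}, $\varphi_\LR$ is a combination of reference forms plus the differential of $\re\Xi_\LR-\gamma_\LR\,\dd\theta_\LR\wedge\zeta_\LR$. By eq.~\eqref{eq:prim} these two primitives have the same limit on the neck. We cut off their deviations from this limit in the region $|t-\ell/2|\le1$. This gives a closed $G_2$-structure $\widetilde\varphi$ on $Y$, which equals $\varphi_\LR$ outside this region and differs from $\varphi^\infty$ by $O(e^{-\delta\ell})$ inside it.

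For large $\ell$, Kovalev's theorem \cite{Kov} deforms $\widetilde\varphi$ to a torsion-free $G_2$-structure $\varphi$ in the same class. We need this statement with control over the parameters. In Appendix~\ref{app:G2} we show that $\varphi-\widetilde\varphi$ and all its derivatives with respect to $(u,\ell)$ are uniformly $O(e^{-\delta\ell})$. With eq.~\eqref{eq:regvol} we conclude that
\begin{equation}\label{eq:V0}
 V_Y=V_0+O(e^{-\delta\ell})\ ,\qquad V_0:=\gamma_L\gamma_R\,v\,\ell+\gamma_L\cV_L+\gamma_R\cV_R\ ,
\end{equation}
again with all derivatives in $(u,\ell)$.

\section{M-theory on twisted connected sums}\label{sec:MTCS}

Eq.~\eqref{eq:V0} gives the volume in terms of the gluing data, which are not chiral coordinates. In this section we compute the class $[\varphi]$ and eliminate the gluing data in its favor. No further approximation is made.

\subsection{Chiral coordinates and cohomology}\label{sec:coord}

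Consider classes
\begin{equation}\label{eq:lin}
 j_\LR\in H^2(Z_\LR)\ \text{ with }\ a_\LR:=j_\LR|_S\in\Lambda_\LR\ ,\qquad x_\LR\in H^3(Z_\LR)\ ,\qquad b\in\Lambda_0\ .
\end{equation}
To these we assign the closed three-form
\begin{equation}\label{eq:Phi}
 \Phi=\begin{cases}
 \dd\theta_L\wedge\hat\jmath_L+\hat x_L+\mu_L(a_R)+\dd\chi(r_L)\wedge\hat b&\text{on the left half of }Y\ ,\\
 \dd\theta_R\wedge\hat\jmath_R+\hat x_R+\mu_R(a_L)&\text{on the right half of }Y\ .
 \end{cases}
\end{equation}
Both lines equal $\dd\theta_L\wedge\hat a_L+\dd\theta_R\wedge\hat a_R$ in the middle of the neck.

We compare this with the Mayer--Vietoris sequence, as in ref.~\cite{CHNP2}. By eq.~\eqref{eq:seq}, the classes $j_\LR$ modulo $[S]$ and $x_\LR$ parametrize the pairs in $H^3(Y_L)\oplus H^3(Y_R)$ that agree on the neck. The classes of $Y$ that restrict to zero on both halves form the space
\begin{equation}
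 \RR\,[\dd\theta_L\wedge\dd\chi\wedge\dd\theta_R]\ \oplus\ \dd\chi\wedge L/(N_L+N_R)\ .
\end{equation}
The orthogonal projection $\operatorname{pr}:L\to\Lambda_0$ identifies the second summand with $\Lambda_0$. The generator of the first summand arises both from $j_L=[S]$ and from $j_R=[S]$. Hence the data \eqref{eq:lin}, taken modulo $(j_L,j_R)\sim(j_L+\lambda[S],j_R-\lambda[S])$, are linear coordinates on $H^3(Y)$.

Now we insert eq.~\eqref{eq:expand} into $\widetilde\varphi$. Up to an exact form we obtain the form \eqref{eq:Phi} for the data $(\gamma_L\cJ_L,\gamma_R\cJ_R,x_L,x_R,0)$, plus
\begin{equation}
 \gamma_L\gamma_R\,\dd\theta_L\wedge\dd\tilde t\wedge\dd\theta_R+\dd\tilde t\wedge\widehat{[\omega_3]}+\dd\chi(r_L)\wedge\re\hat\Pi_{D,L}+\dd\chi(r_R)\wedge\re\hat\Pi_{D,R}\ .
\end{equation}
The function $\tilde t$ equals $\gamma_R\,\chi(r_L)r_L$ on the left and $\ell-\gamma_L\,\chi(r_R)r_R$ on the right. Across the neck, $\tilde t$, $\chi(r_L)$ and $\chi(r_R)$ change by $\ell$, $1$ and $-1$, respectively. Therefore $[\varphi]=[\widetilde\varphi]$ has the coordinates $x_\LR$ of eq.~\eqref{eq:u} and
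\begin{equation}\label{eq:dict}
\begin{gathered}
 j_L=\gamma_L\cJ_L+\gamma_L\gamma_R\,\ell\,[S]\ ,\qquad j_R=\gamma_R\cJ_R\ ,\\
 b=\ell\,[\omega_3]+\operatorname{pr}\re\left(\Pi_{D,L}-\Pi_{D,R}\right).
\end{gathered}
\end{equation}
In particular, $a_L=\gamma_L[\omega_1]$ and $a_R=\gamma_R[\omega_2]$.

Let us check that this change of variables is invertible with controlled derivatives. Choose complements to $[S]$ in $H^2(Z_\LR)$, write $j_\LR=j'_\LR+s_\LR[S]$, and set $s=s_L+s_R$. By eq.~\eqref{eq:dict}, the map
\begin{equation}\label{eq:change}
 (u,1/\ell)\ \longmapsto\ (j'_L,j'_R,x_L,x_R,b/s,1/s)
\end{equation}
extends smoothly to $1/\ell=0$. There $1/s$ vanishes with non-zero normal derivative, while $j'_\LR$ represents $\gamma_\LR J_\LR$ and $b/s=[\omega_3]/(\gamma_L\gamma_R)$. These values determine $u$ smoothly, because $(2v)^{3/2}=|a_L||a_R||b/s|$ and $\gamma_\LR=|a_\LR|/\sqrt{2v}$. By the inverse function theorem, the map \eqref{eq:change} is a diffeomorphism near $1/\ell=0$. Thus the glued structures fill an open subset of $\cM$, in agreement with ref.~\cite{Nor}. Moreover, every derivative of $(u,\ell)$ with respect to the linear coordinates is bounded by a power of $\ell$. The estimate \eqref{eq:V0} therefore also holds with all derivatives in the linear coordinates.

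\subsection{The K\"ahler potential}\label{sec:K}

We now evaluate $V_0$ twice, once with each expression for the regularized volumes. We write $[\omega_3]=\rho\,n_*$ with $\rho=\sqrt{2v}$ and $n_*^2=1$, so that $|a_\LR|=\gamma_\LR\,\rho$.

The first evaluation uses the K\"ahler forms. Define
\begin{equation}\label{eq:sigma}
 \sigma=\frac{j_L^3}{3a_L^2}+\frac{j_R^3}{3a_R^2}\ .
\end{equation}
Since $[S]^2=0$, we have $(j+\lambda[S])^3=j^3+3\lambda\,(j|_S)^2$. Hence $\sigma$ is a well-defined function of the class in $H^3(Y)$. With eqs.~\eqref{eq:dict} and \eqref{eq:twovol} we find $\sigma=\gamma_L\gamma_R\ell+(\gamma_L\cV_L+\gamma_R\cV_R)/v$, that is,
\begin{equation}\label{eq:first}
 2V_0=\rho^2\,\sigma\ .
\end{equation}

The second evaluation uses the holomorphic three-forms. We have $\im\Pi_L=\gamma_R[\omega_3]$ and $\im\Pi_R=-\gamma_L[\omega_3]$. Eqs.~\eqref{eq:VH} and \eqref{eq:dict} then give
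\begin{equation}\label{eq:second0}
\begin{aligned}
 2V_0&=\gamma_L\gamma_R\big(\ell\,[\omega_3]+\re\Pi_{D,L}-\re\Pi_{D,R}\big)\cdot[\omega_3]+\gamma_L\cH_L+\gamma_R\cH_R\\
 &=\gamma_L\gamma_R\;b\cdot[\omega_3]+\gamma_L\cH_L+\gamma_R\cH_R\ .
\end{aligned}
\end{equation}
For unit vectors $n\in\Lambda_0$ near $n_*$ we define
\begin{equation}\label{eq:h}
 h(n)=\frac{\cH_L(x_L,a_R+i|a_R|n)}{|a_R|}+\frac{\cH_R(x_R,a_L-i|a_L|n)}{|a_L|}\ .
\end{equation}
The second arguments are null vectors of $T_\LR\otimes\CC$, and for $n=n_*$ they equal the residues \eqref{eq:PiLR}. Thus eq.~\eqref{eq:second0} becomes
\begin{equation}\label{eq:second}
 2V_0=\frac{|a_L||a_R|}{\rho}\,\big(b\cdot n_*+h(n_*)\big)\ .
\end{equation}

It remains to express $n_*$ through the linear coordinates. We vary $n$ along the hyperboloid $n^2=1$ with these coordinates fixed. By eqs.~\eqref{eq:dH} and \eqref{eq:dict}, at $n=n_*$ we have
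\begin{equation}\label{eq:crit}
 \dd\big(b\cdot n+h(n)\big)=\big(b-\re\Pi_{D,L}+\re\Pi_{D,R}\big)\cdot\dd n=\ell\rho\;n_*\cdot\dd n=0\ .
\end{equation}
So $n_*$ is a critical point. Set $n_0=b/|b|$. Then $n_0\cdot n$ is the hyperbolic cosine of the distance between $n_0$ and $n$, and it has a non-degenerate minimum at $n_0$. For large $|b|$, the function $n_0\cdot n+h(n)/|b|$ therefore has a unique critical point in a neighborhood of $n_0$ of fixed size, and this point is a minimum. It equals $n_*$, because $n_*=n_0+O(1/\ell)$ by eq.~\eqref{eq:dict}. The bracket in eq.~\eqref{eq:second} is hence
\begin{equation}\label{eq:tau}
 \tau=\min_{n}\big[\,b\cdot n+h(n)\,\big]\ ,
\end{equation}
where $n$ ranges over this neighborhood. This is a function of the linear coordinates alone.

Multiplying eq.~\eqref{eq:first} by the square of eq.~\eqref{eq:second} eliminates $\rho$ and gives the exact identity $8V_0^3=a_L^2a_R^2\,\sigma\tau^2$. Together with eq.~\eqref{eq:V0} we arrive at our main result.

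\medskip\noindent
\emph{For every matching pair of building blocks there are a neighborhood $U$ of its gluing data and constants $\ell_0,\delta>0$ with the following property. The twisted connected sums with $u\in U$ and $\ell>\ell_0$ form an open subset of $\cM$, on which}
\begin{equation}\label{eq:main}
 \boxed{\ K=-\log\left[\tfrac18\,a_L^2\,a_R^2\,\sigma\,\tau^2\right]+E\ }
\end{equation}
\emph{with $\sigma$ and $\tau$ given by eqs.~\eqref{eq:sigma} and \eqref{eq:tau}. The remainder $E$, and each of its derivatives with respect to the linear coordinates on $H^3(Y)$, is bounded by a constant times $e^{-\delta\ell}$.}
\medskip

Dividing the two evaluations instead gives the volume of the K3 fiber as a function of the chiral fields,
\begin{equation}\label{eq:v}
 (2v)^{3/2}=|a_L||a_R|\,\tau/\sigma\ .
\end{equation}
The combination $-\log\sigma-2\log\tau$ resembles the K\"ahler potential of type IIA orientifolds \cite{GL}, which also has one term from the K\"ahler form and one from the real part of the holomorphic three-form.

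As a check, we compare with the general variation $\dot V_Y=\frac13\int_Y\dot\varphi\wedge*\varphi$ \cite{Hitchin}, which we have not used. Differentiating $8V_0^3=a_L^2a_R^2\sigma\tau^2$ gives
\begin{equation}
 \frac{\partial V_0}{\partial s}=\frac{V_0}{3\sigma}=\frac v3\ ,\qquad
 \frac{\partial V_0}{\partial b}=\frac{2V_0}{3\tau}\,n_*=\frac{\gamma_L\gamma_R}{3}\,[\omega_3]\ .
\end{equation}
As required, these are one third of the periods of $*\varphi^\infty$ over $S$ and over the products of the two-torus with the two-cycles in $\Lambda_0$.

\subsection{Expansion about the Kovalev limit}\label{sec:expansion}

The shift property of $\sigma$ implies $\sigma=s+\sigma_1$, where $\sigma_1$ is the expression \eqref{eq:sigma} evaluated on $j'_\LR$. Since $h$ is real-analytic, the implicit function theorem shows that $\tau/|b|$ is a convergent power series in $1/|b|$. Expanding about $n_0$ gives
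\begin{equation}\label{eq:tauexp}
 \tau=|b|+h(n_0)-\frac{|\nabla h(n_0)|^2}{2|b|}+O(|b|^{-2})\ ,
\end{equation}
where the gradient and its norm refer to the hyperbolic metric on $n^2=1$.

The two universal moduli of ref.~\cite{GJKY} rescale the two parts of the Mayer--Vietoris decomposition separately. Writing $\nu$ and $\kov$ for their geometric components, we substitute $(j',x)\to\nu\,(j',x)$ and $(s,b)\to\kov\,(s,b)$. Both $\sigma_1$ and $h$ are homogeneous of degree one in $(j',x)$. Hence, with $h$ evaluated at $n_0$,
\begin{equation}\label{eq:Kexp}
\begin{aligned}
 K={}&-4\log\nu-3\log\kov-\log\left[\tfrac18\,a_L^2a_R^2\,s\,b^2\right]-\frac\nu\kov\left(\frac{\sigma_1}s+\frac{2h}{|b|}\right)\\
 &+\frac{\nu^2}{\kov^2}\left(\frac{\sigma_1^2}{2s^2}+\frac{h^2+|\nabla h|^2}{b^2}\right)+O\!\left(\frac{\nu^3}{\kov^3}\right).
\end{aligned}
\end{equation}
The first two terms reproduce eq.~\eqref{eq:GJKY} up to a constant. The third term shows that at leading order the complexified moduli $s,a_L,a_R,b$ parametrize an open subset of the symmetric space
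\begin{equation}
 \frac{SU(1,1)}{U(1)}\times\prod_{\Lambda\in\{\Lambda_L,\Lambda_R,\Lambda_0\}}\frac{SO(2,\dim\Lambda)}{SO(2)\times SO(\dim\Lambda)}\ ,
\end{equation}
as one expects from a quotient of $T^3\times K3$.

In ref.~\cite{GJKY} only exponential corrections to the leading potential are displayed. There the Kovalevton is equated with the ratio of $V_Y$ to the volume of the K3 fiber. By eq.~\eqref{eq:first} this ratio is $\sigma$, which in general is not linear on $H^3(Y)$. Moreover, the volume of the fiber depends on the chiral fields through eq.~\eqref{eq:v}. These two effects produce the power corrections in eq.~\eqref{eq:Kexp}.

\section{$\mathcal{N}=2$ sectors and moduli space curvature}\label{sec:N2}

The leading terms of eq.~\eqref{eq:Kexp} do not depend on the moduli in $k_\LR$ and $H^3(Z_\LR)$. In ref.~\cite{GJKY} the moduli in $k_\LR$ were assigned to $\mathcal{N}=2$ vector multiplets on the basis of the spectrum and the local holonomy. We now derive the kinetic terms of both kinds of moduli and show that they dominate the curvature.

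\subsection{Kinetic terms of the $\mathcal{N}=2$ sectors}\label{sec:kin}

Consider a point with neck length $\ell$, and treat $\epsilon=1/\ell$ as a constant. We split $j'_\LR$ linearly into a lift of $a_\LR$ and a component $D_\LR\in k_\LR$, and we use the linear coordinates
\begin{equation}
 y=(a_L,a_R,\tilde s,\tilde b)=(a_L,a_R,\epsilon s,\epsilon b)\ ,\qquad m=(D_L,D_R,x_L,x_R)\ .
\end{equation}
They stay in a compact set as $\ell\to\infty$. Up to a constant, eq.~\eqref{eq:main} takes the form
\begin{equation}\label{eq:K01}
\begin{gathered}
 K=K_0(y)+\epsilon K_1(y,m)+O(\epsilon^2)\ ,\\
 K_0=-\log\big[a_L^2a_R^2\,\tilde s\,\tilde b^2\big]\ ,\qquad K_1=-\frac{\sigma_1}{\tilde s}-\frac{2h(n_0)}{|\tilde b|}\ ,
\end{gathered}
\end{equation}
where the estimate holds with all derivatives. The Hessian of $K_0$ is positive definite. At fixed $y$, the function $K_1$ is a sum of four terms, one for each entry of $m$. Up to relative errors of order $\epsilon$ we have $s\,a_L^2=2\gamma_L^2V_Y$ and $|b||a_R|=2V_Y/\gamma_L$, and likewise with $L$ and $R$ exchanged. Thus
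\begin{equation}\label{eq:Gm}
 G\big|_{y\ \mathrm{fixed}}=\frac1{V_Y}\sum_{L,R}\left(\frac{g^{\rm v}}{\gamma^2}+\gamma\,g^{\rm h}\right)+O(\epsilon^2)\ ,\qquad
 g^{\rm v}(D,D')=-j\,D\,D'\ ,\quad g^{\rm h}=-\partial_x^2\cH\ .
\end{equation}
Here $j\,D\,D'$ is an intersection number on $Z$. It does not depend on the lifts of $D,D'\in k$ to $Z$, nor on the coefficient of $[S]$ in $j$.

The metric $g^{\rm v}$ is positive definite. Indeed, modulo $[S]$ the class $j$ is a K\"ahler class, so we may assume that the form $j\,D\,D'$ on $H^2(Z)$ is Lorentzian. The class $[S]$ is null and orthogonal to the lifts of $k$, and a Lorentzian form is negative definite on $[S]^\perp/\RR[S]$. The classes in $k$ have compactly supported representatives and so define vector multiplets on $Y$. By eq.~\eqref{eq:Phi}, their kinetic matrix is
\begin{equation}
 -\int_YD\wedge D'\wedge\varphi=g^{\rm v}(D,D')\ .
\end{equation}
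Thus the scalars and the gauge fields have proportional kinetic terms, as rigid $\mathcal{N}=2$ supersymmetry requires. The prepotential is cubic, and its third derivative is given by the triple intersection form $\mathcal{K}$ on $k$.

To compute $g^{\rm h}$, we vary $x$ at fixed $\Pi$. By eq.~\eqref{eq:tangent}, $[\dot\Omega]$ is then a class $\eta\in H^{2,1}(Z)$. This class is primitive because $H^5(Z)=0$. The Hodge--Riemann relations give $-\frac i2\int_Z\eta\wedge\bar\eta=\im(\dot p_i\,\dot{\bar q}^i)>0$ for $\eta\neq0$. So the $q^i$ are coordinates at fixed $\Pi$, and $\dot p_i=\cF_{ij}\dot q^j$, where subscripts on $\cF$ denote derivatives with respect to $q^i$. Differentiating eq.~\eqref{eq:dH} yields
\begin{equation}\label{eq:gh}
 g^{\rm h}(\dot x,\dot x)=\im(\dot p_i\,\dot{\bar q}^i)=(\im\cF_{ij})\,\dot q^i\dot{\bar q}^j>0\ .
\end{equation}
This is a rigid special K\"ahler metric, and $\cF_{ij}$ is the period matrix of the intermediate Jacobian of $Z$. Including the axions turns it into the hyper-K\"ahler metric of the rigid c-map \cite{CFG,Freed}. The moduli in $H^3(Z)$ therefore have the kinetic terms of $h^{2,1}(Z)$ hypermultiplets.

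We also need the third derivative $C^{\rm h}=-\partial_x^3\cH$. Along a straight line in $x$, both $\re\dot q^i$ and $\re\dot p_i$ are constant. With $f_i=\cF_{ijk}\dot q^j\dot q^k$ this implies $(\im\cF_{ij})\,\ddot q^j=i\re f_i$. The derivative of eq.~\eqref{eq:gh} is then $\im(f_i\dot{\bar q}^i)+2\re f_i\im\dot q^i=\im(f_i\dot q^i)$, so that
\begin{equation}\label{eq:Ch}
 C^{\rm h}(\dot x,\dot x,\dot x)=\im\big(\cF_{ijk}\,\dot q^i\dot q^j\dot q^k\big)\ .
\end{equation}
This tensor has type $(3,0)+(0,3)$. Hence $\tr C^{\rm h}=0$, the determinant of $g^{\rm h}$ is constant in the coordinates $x$, and $|C^{\rm h}|^2=4|\cF_{ijk}|^2$. The last norm is taken with the Hermitian metric $\im\cF_{ij}$.

\subsection{Curvature in the Kovalev limit}\label{sec:curv}

By eq.~\eqref{eq:K01}, every derivative of $K$ with at least one index in the $m$ directions is $O(\epsilon)$. Since $\partial_m^2K_1$ is positive definite, the blocks of the inverse metric obey
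\begin{equation}
 G^{yy}=O(1)\ ,\qquad G^{ym}=O(1)\ ,\qquad G^{mm}=\epsilon^{-1}(\partial_m^2K_1)^{-1}+O(1)\ .
\end{equation}
We insert this into eq.~\eqref{eq:scal}. Each term of $|C|^2$ and of $|\tr C|^2$ contains three inverse metrics and two factors of $C$. One factor $G^{mm}$ forces at least one $C$ to be $O(\epsilon)$, and two factors $G^{mm}$ force both to be $O(\epsilon)$. Thus only the terms with three factors $G^{mm}$ can be unbounded. Likewise, the term with four derivatives can be unbounded only if it contains two factors $G^{mm}$. The divergent part of the curvature is therefore the curvature of the product metric \eqref{eq:Gm}.

For $g^{\rm v}$ the fourth derivatives of the potential vanish. For $g^{\rm h}$ the determinant is constant, so this factor does not contribute to $\cR_\CC$. We arrive at
\begin{equation}\label{eq:R}
\begin{aligned}
 \cR&=V_Y\sum_{L,R}\left[\frac{|\cF_{ijk}|^2}{\gamma}+\frac{\gamma^2}4\left(|\mathcal{K}|^2-|\tr\mathcal{K}|^2\right)\right]+O(1)\ ,\\
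 \cR_\CC&=V_Y\sum_{L,R}\gamma^2\,|\mathcal{K}|^2+O(1)\ ,
\end{aligned}
\end{equation}
where $\mathcal{K}$ is contracted with $g^{\rm v}$. The sums do not depend on $\ell$, and $V_Y=\gamma_L\gamma_Rv\,\ell+O(1)$.

The same counting applies to eq.~\eqref{eq:sec}. For a plane tangent to $H^3(Z_L)$ both factors of $C$ are $O(\epsilon)$ and the Gram determinant is of order $\epsilon^2$, so only the contraction with $G^{mm}$ can diverge. Hence
\begin{equation}\label{eq:secasym}
 \sec=\frac{V_Y}{\gamma_L}\,\sec^{\rm h}+O(1)\ ,
\end{equation}
where $\sec^{\rm h}$ is the sectional curvature of $g_L^{\rm h}$ on the same plane.

To find the signs of $\sec^{\rm h}$ we use the standard device of maximizing the cubic form. Suppose that $\cF_{ijk}\ne0$. Let $e$ be a unit vector at which $C^{\rm h}(e,e,e)$ takes its maximum $\lambda>0$. The first and second variations show that the symmetric operator $C^{\rm h}(e,\cdot,\cdot)$ has the eigenvalue $\lambda$ on $e$, and eigenvalues $\lambda'\le\lambda/2$ on $e^\perp$. For a unit eigenvector $e'\perp e$, eq.~\eqref{eq:sec} gives
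\begin{equation}
 \sec^{\rm h}(e,e')=\tfrac14\,\lambda'(\lambda'-\lambda)\ .
\end{equation}
By eq.~\eqref{eq:Ch} the operator anticommutes with the complex structure, so its eigenvalues come in opposite pairs. The partner of $e$ has $\lambda'=-\lambda$ and gives the curvature $\lambda^2/2>0$. If the matrix $\cF_{ijk}e^k$ has rank at least two, there is also an eigenvalue $0<\lambda'\le\lambda/2$, which gives negative curvature. Thus we find the following criterion.

\medskip\noindent
\emph{If $\cF_{ijk}\ne0$ for one of the building blocks, then some sectional curvature of $\cM$ tends to $+\infty$ linearly in $\ell$. If in addition no matrix $\cF_{ijk}e^k$ has rank exactly one, then another sectional curvature tends to $-\infty$ linearly in $\ell$.}
\medskip

At fixed $u$ the class $[\varphi]$ is affine in $\ell$, so eqs.~\eqref{eq:KG} and \eqref{eq:V0} give $G(\partial_\ell,\partial_\ell)=3/\ell^2+O(\ell^{-3})$. The divergences therefore occur along rays of infinite length, and they are exponential in the arc length. Rescaling $\varphi$ is an isometry of $\cM$, so they persist when the volume of $Y$ is held fixed.

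\subsection{Examples}\label{sec:examples}

\paragraph{Building blocks from the Fano threefold $\PP^3$:}
Let $Z$ be the blow-up of $\PP^3$ along a smooth complete intersection $\cC$ of two quartics, one of which is the smooth surface $S$. The curve $\cC$ has genus $33$, and $k=0$. The perpendicular gluing of two such blocks is a manifold $Y$ with holonomy $G_2$ and $b_3(Y)=155$ \cite{Kov,CHNP2}. Let $H$ be the hyperplane class and write $j_\LR=\nu_\LR H+s_\LR[S]$. From $H^3=1$ and $H^2[S]=4$ we obtain
\begin{equation}
 K=-\log\left[2\,\nu_L^2\,\nu_R^2\left(s+\frac{\nu_L+\nu_R}{12}\right)\tau^2\right]+O(e^{-\delta\ell})\ .
\end{equation}
The $155$ coordinates are $\nu_L$, $\nu_R$, $s$, the $20$ components of $b$, and the $2\times66$ components of $x_\LR$.

We now verify both conditions of the criterion. We have $H^3(Z)\simeq H^1(\cC)$ as Hodge structures, up to a shift of weight. Since $H^1(\PP^3,T_{\PP^3})=0$, every first-order deformation of $Z$ comes from moving $\cC$ in $\PP^3$. Let $\xi\in H^1(T_\cC)=H^0(K_\cC^2)^*$ be the Kodaira--Spencer class of the motion that corresponds to a direction $e$. The derivative $\cF_{ijk}e^k$ of the period matrix is equivalent to the quadratic form $(f,f')\mapsto\xi(ff')$ on $H^0(K_\cC)$ \cite{Voisin}. By adjunction $K_\cC=\mathcal{O}_\cC(4)$. Since complete intersections are projectively normal, $H^0(K_\cC)$ and $H^0(K^2_\cC)$ consist of the restrictions of quartic and octic polynomials. In particular, the quadratic form vanishes only for $\xi=0$.

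First, $\cF_{ijk}\ne0$. The motions of $\cC$ inside $S$ keep $\Pi$ fixed, and they form the $33$-dimensional space $H^0(N_{\cC/S})=H^0(K_\cC)$. Those with $\xi=0$ come from $H^0(T_{\PP^3}|_\cC)$. The map $H^1(\mathcal{O}_\cC)\to H^1(\mathcal{O}_\cC(1))^4$ is injective, because it is dual to the surjection $H^0(\mathcal{O}_\cC(3))^4\to H^0(\mathcal{O}_\cC(4))$. The Euler sequence therefore gives $h^0(T_{\PP^3}|_\cC)=15<33$, so some motion inside $S$ has $\xi\neq0$.

Second, rank one does not occur. Suppose that $\xi(ff')=l(f)\,l(f')$ for a linear form $l\ne0$. Viewed as a form on quartic polynomials, $l$ satisfies the quadratic equations of the Veronese variety, so it is the evaluation at a point $p$. It annihilates the two quartics that define $\cC$, so $p\in\cC$. Thus $\xi$ is the evaluation at $p$, known classically as a Schiffer variation. On the other hand, $\xi$ comes from a motion in $\PP^3$ and so maps to zero in $H^1(T_{\PP^3}|_\cC)$. By Serre duality, it annihilates the image of
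\begin{equation}
 H^0\big(\Omega^1_{\PP^3}(4)|_\cC\big)\longrightarrow H^0(K_\cC^2)\ .
\end{equation}
Since $\Omega^1_{\PP^3}(4)$ is globally generated, this image contains a section that does not vanish at $p$. This is a contradiction.

We conclude that \emph{for every twisted connected sum that contains this building block, the sectional curvature of $\cM$ is unbounded above and below}. For the manifold with $b_3(Y)=155$, eq.~\eqref{eq:R} shows in addition that $\cR$ tends to $+\infty$ linearly in $\ell$, while $\cR_\CC$ stays bounded.

\paragraph{Building blocks from other Fano threefolds:}
Let $P$ be a Fano threefold with very ample anti-canonical class, and let $Z$ be its blow-up along a smooth curve $\cC\in\big|{-K_P}|_S\big|$. Again $k=0$. If $[\omega^I]$ is the restriction of a K\"ahler class of $P$, we can move $\cC$ in $S$ without affecting the matching. Since $b_1(S)=0$, the vanishing cycles of a Lefschetz pencil of such curves span $H_1(\cC)\neq0$. By the Picard--Lefschetz formula the monodromy is infinite \cite{Voisin}. A polarized Jacobian has only finitely many automorphisms, so the period matrix of $\cC$ is not constant. Hence $\cF_{ijk}\ne0$ for generic $\cC$. By eq.~\eqref{eq:R}, $\cR$ tends to $+\infty$ for every matching of two such blocks with generic curves.

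\paragraph{Coulomb branch of a $U(1)$ gauge theory:}
Following ref.~\cite{GJKY}, let one quartic of the pencil in $\PP^3$ split into generic surfaces $D_1$ and $D_2$ of degrees $d_1+d_2=4$. We blow up first $D_1\cap S$ and then the proper transform of $D_2\cap S$. The proper transforms of the two surfaces obey $D_1+D_2=[S]$, and $D_1$ generates $k$. The first blow-up does not change the surface $D_1$, and the center of the second is disjoint from its proper transform. With $\Gamma=D_1\cap D_2$ we have $D_1|_{D_1}=-\Gamma$. Therefore $D_1^3=d_1d_2^2$ and $g^{\rm v}(D_1,D_1)=j\cdot\Gamma$. If this is the left block and $k_R=0$, eq.~\eqref{eq:R} becomes
\begin{equation}
 \cR_\CC=\frac{d_1^2\,d_2^4\;\gamma_L^2\,V_Y}{(j_L\cdot\Gamma)^3}+O(1)\ .
\end{equation}
In this case the scalar curvature of the physical moduli space $\cM_\CC$ tends to $+\infty$.

\section{Conclusions}\label{sec:concl}

We have expressed the K\"ahler potential of M-theory on a twisted connected sum through the intersection numbers and the periods of its building blocks. The formula \eqref{eq:main} includes all chiral multiplets and all powers of the inverse Kovalevton. Two facts make the closed form possible. The volume of each summand can be computed from its K\"ahler form or from its holomorphic three-form, and comparing the two eliminates the size of the K3 fiber. Griffiths transversality then turns the condition for the remaining K3 period into the minimization problem \eqref{eq:tau}.

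Because the estimate holds with derivatives, questions about the local geometry of $\cM$ near the Kovalev limit become questions of Hodge theory. In this way we have shown that $G_2$-moduli spaces obey no sectional curvature bound of either sign. The scalar curvature of $\cM_\CC$ diverges in this limit precisely when one of the $\mathcal{N}=2$ vector multiplet sectors has a non-zero cubic coupling, and the divergence is then positive. At the semi-classical level this contrasts with the expectation of negative curvature near infinite distance points \cite{OV}, and it agrees with the curvature criterion of ref.~\cite{MMP}.

Our analysis has the following limitations. It concerns the two-derivative supergravity reduction, so membrane instantons and higher-derivative terms are not included. We have not determined the optimal rate $\delta$ or the leading exponential term. The prepotentials are given by the period integrals \eqref{eq:periods}, which we have not evaluated in closed form. Finally, the estimates are uniform only on compact sets of smooth gluing data. They do not cover the singular loci at which the transitions proposed in ref.~\cite{GJKY} would take place. It would be interesting to know whether eq.~\eqref{eq:main} remains uniformly valid as these loci are approached.

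\appendix
\section{Gluing estimates with parameters}\label{app}

In this appendix we supply the two analytic statements used in Section~\ref{sec:tcs}. The existence of the metrics is due to refs.~\cite{Kov,HHN}, and $C^k$-estimates for fixed gluing data are given in refs.~\cite{LanSpec,LanThesis}. What we need in addition is control of derivatives with respect to the moduli. We shrink $U$ whenever necessary.

\subsection{Families of Calabi--Yau structures}\label{app:CY}

Let $C^{l,1/2}_\delta$ denote the space of functions $f$ on $X$ for which $e^{\delta\chi r}f$ has finite H\"older norm of order $(l,\frac12)$. Choose a smooth family of K\"ahler forms on the threefolds $Z$ whose classes restrict to $J$. We add $i\partial\bar\partial$ of a smooth family of functions on $Z$, chosen so that the restriction to $S$ becomes Ricci-flat. We also add the multiple of $i\partial\bar\partial(\chi r^2)$ that produces the term $\gamma^{*2}\dd r\wedge\dd\vartheta$. The result is a smooth family $\omega'_u$ of closed $(1,1)$-forms on $X$ with the limits \eqref{eq:cyl}.

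At the central point of $U$, the construction of ref.~\cite{HHN} gives a solution of eq.~\eqref{eq:MA} of the form
\begin{equation}\label{eq:pot}
 \omega=\omega'_u+i\partial\bar\partial f\ ,\qquad f\in C^{l+2,1/2}_\delta\oplus\RR\,\chi r\ ,
\end{equation}
for all $l$. Note that $i\partial\bar\partial(\chi r)$ has compact support, because $r$ is pluriharmonic on the end. With the ansatz \eqref{eq:pot}, the difference of the two sides of eq.~\eqref{eq:MA} is a smooth function of $(u,f)$ with values in $C^{l,1/2}_\delta$. Its linearization in $f$ is a multiple of the Laplacian.

For small $\delta$ the Laplacian maps $C^{l+2,1/2}_\delta$ isomorphically onto the functions in $C^{l,1/2}_\delta$ with vanishing integral \cite[Section 2]{HHN}. The integral of $\Delta(\chi r)$ is non-zero by Stokes' theorem. The linearization is therefore invertible. By the implicit function theorem and elliptic regularity, the solutions depend smoothly on $u$ in all of these weighted spaces. The coefficients and primitives in eq.~\eqref{eq:expand} are obtained from $\omega$ and $\Omega$ by fixed continuous linear operations. Hence all exponential estimates of Sections~\ref{sec:acyl} and \ref{sec:periods} hold with derivatives in $u$.

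\subsection{The torsion-free $G_2$-structure}\label{app:G2}

We use the following result of Joyce \cite[Theorem 10.3.7]{Joyce}. Let $\widetilde\varphi$ be a closed $G_2$-structure on a compact manifold, and let $\psi$ be a three-form with $\dd^\dagger\psi=\dd^\dagger\widetilde\varphi$. Suppose that a two-form $\eta$ solves
\begin{equation}\label{eq:Joyce}
 \Delta\eta=\dd^\dagger\big(\psi+f\psi+Q(\dd\eta)\big)\ ,\qquad f\,\widetilde\varphi=\tfrac73\,\pi_{\mathbf 1}(\dd\eta)\ .
\end{equation}
Here $\pi_{\mathbf 1}$ projects onto the multiples of $\widetilde\varphi$. Up to a sign and a Hodge star, $Q$ is the non-linear remainder in the expansion of $\varphi\mapsto*_\varphi\varphi$ about $\widetilde\varphi$, so it is a smooth pointwise map that vanishes to second order. If $|\psi|$ and $|\dd\eta|$ are below a universal constant, then $\widetilde\varphi+\dd\eta$ is torsion-free.

The closed four-forms $*\varphi_\LR$ differ from their common limit $*\varphi^\infty$ by differentials of exponentially decaying forms. Cutting these off in $|t-\ell/2|\le1$ gives a closed four-form $\Theta$ on $Y$. We set $*\psi=*\widetilde\varphi-\Theta$. Then $\dd^\dagger\psi=\dd^\dagger\widetilde\varphi$, and $\psi=O(e^{-\delta\ell})$ in every $C^l$-norm. To differentiate with respect to $(u,\ell)$, we identify the manifolds for nearby parameters by rescaling the neck coordinate. By Appendix~\ref{app:CY}, each parameter derivative of $\widetilde\varphi$ is then bounded by a power of $\ell$, and each parameter derivative of $\psi$ by a power of $\ell$ times $e^{-\delta\ell}$.

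Let $\mathcal{P}=\dd\,\Delta^{-1}\dd^\dagger$ be the $L^2$-orthogonal projection onto exact three-forms. To solve eq.~\eqref{eq:Joyce} it suffices to find an exact form $\dd\eta$ with
\begin{equation}\label{eq:fix}
 \dd\eta=\mathcal{P}\big(\psi+f\psi+Q(\dd\eta)\big)\ ,
\end{equation}
since we may then take $\eta$ to be $\Delta^{-1}\dd^\dagger$ of the bracket.

No spectral estimate is needed to bound $\mathcal{P}$. For any three-form $\Upsilon$ we have $\dd\,\mathcal{P}\Upsilon=0$, $\dd^\dagger\mathcal{P}\Upsilon=\dd^\dagger\Upsilon$ and $\|\mathcal{P}\Upsilon\|_{L^2}\le\|\Upsilon\|_{L^2}$. The metrics defined by $\widetilde\varphi$ have uniformly bounded geometry and volume $O(\ell)$. Writing $\|\cdot\|$ for the $C^{1,1/2}$-norm, the interior Schauder estimates for $\dd+\dd^\dagger$ give
\begin{equation}\label{eq:Pbound}
 \|\mathcal{P}\Upsilon\|\le\text{const}\cdot\big(\|\Upsilon\|+\|\Upsilon\|_{L^2}\big)\le\text{const}\cdot\ell^{1/2}\,\|\Upsilon\|\ .
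\end{equation}
For large $\ell$, the right-hand side of eq.~\eqref{eq:fix} therefore maps a ball of exact forms of radius $O(\ell^{1/2}e^{-\delta\ell})$ to itself, with Lipschitz constant $O(\ell\,e^{-\delta\ell})$. It has a unique fixed point there. This fixed point is smooth by elliptic regularity for eq.~\eqref{eq:Joyce}.

Finally, we estimate the parameter derivatives. The space of exact forms does not depend on the parameters. Write the $L^2$-product as $\langle\,\cdot\,,B\,\cdot\,\rangle_0$, with a fixed product $\langle\,\cdot\,,\cdot\,\rangle_0$ and a parameter-dependent bundle endomorphism $B$. Differentiating the condition that $(1-\mathcal{P})\Upsilon$ is orthogonal to all exact forms gives
\begin{equation}
 \dot{\mathcal{P}}=\mathcal{P}\,B^{-1}\dot B\,(1-\mathcal{P})\ .
\end{equation}
By induction and eq.~\eqref{eq:Pbound}, each parameter derivative of $\mathcal{P}$ has operator norm bounded by a power of $\ell$.

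The fixed point depends smoothly on $(u,\ell)$ by the implicit function theorem. We differentiate eq.~\eqref{eq:fix} repeatedly. On the right-hand side the highest derivative of $\dd\eta$ is acted on by an operator of norm $O(\ell\,e^{-\delta\ell})$, so this term can be absorbed on the left. Every other term is a product of polynomially bounded factors with at least one factor that is $\psi$, $\dd\eta$, a derivative of $\psi$, or a lower derivative of $\dd\eta$. By induction, each parameter derivative of $\varphi-\widetilde\varphi=\dd\eta$ is bounded by a power of $\ell$ times $e^{-\delta\ell}$. Halving $\delta$ absorbs all these powers, which proves the estimate used in eq.~\eqref{eq:V0}.

\end{document}
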